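\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{nosep}
\setenumerate{label=(\arabic*)}

\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbt}{\mathbb{T}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\mcr}{\mathcal{R}}
\newcommand{\mcw}{\mathcal{W}}
\newcommand{\con}{\operatorname{Con}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\bx}{\operatorname{Box}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{Simply connected asymptotic cones that are not locally simply connected}
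\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We investigate the local topology of a single asymptotic cone of a finitely generated group. Using a non-central extension of a small cancellation group, we construct a four-generator group that has (1) a simply connected cone that is nowhere locally simply connected, (2) a simply connected, locally simply connected cone at whose scale the group is not uniformly coarsely loop divisible, and (3) a cone that is not semilocally simply connected at whose scale the group is coarsely loop divisible. This answers three questions of Conner and Kent and shows that none of their implications between loop division and local topology can be reversed.
\end{abstract}

\tableofcontents

\section{Introduction}

The asymptotic cone $\con^{\omega}(G,d)$ of a finitely generated group $G$ is the limit, along an ultrafilter $\omega$, of the spaces obtained by dividing a word metric on $G$ by the terms of a sequence $d=(d_n)$ tending to infinity. It is a complete, homogeneous, geodesic metric space. For example, the cones of hyperbolic groups are $\bbr$-trees. There is a good combinatorial description of the groups whose cones are all simply connected. Much less is understood about the homotopy of small loops in one given cone.

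In 1993, Gromov \cite[5.F]{Gromov} observed that all cones of $G$ are simply connected exactly when every long loop in the Cayley graph can be divided into a bounded number of loops of half the length. Proofs were given by Papasoglu \cite{Papasoglu} and Dru\c{t}u \cite{Drutu}. However, a group can have both simply connected and non-simply connected cones \cite{TV,OS}. Conner and Kent \cite{CK} therefore introduced two local versions of loop division that depend on the pair $(\omega,d)$, which we recall in Definition \ref{clddef}. For $X=\con^{\omega}(G,d)$, they proved that each of the following conditions implies the next.
\begin{enumerate}[(A)]
\item $G$ is uniformly $\eps$-coarsely loop divisible for some $\eps>0$.
\item $X$ is locally simply connected.
\item $X$ is semilocally simply connected.
\item $G$ is $\eps$-coarsely loop divisible for some $\eps>0$.
\end{enumerate}
They asked whether (B) implies (A), whether simple connectivity of $X$ implies uniform $\eps$-coarse loop divisibility for every $\eps$, and whether (A) and (D) are equivalent \cite[Questions 1--3]{CK}. They pointed out that a positive answer to the last question would make (B) and (C) equivalent for cones of groups, and they also left open whether (D) implies (C). The realization theorems of Erschler--Osin \cite{EO} and Dru\c{t}u--Sapir \cite{DS} do not decide these questions, since the spaces that they place inside cones are uniformly locally simply connected.

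Our construction is closest to that of Ol'shanskii, Osin, and Sapir \cite{OOS}, so we recall their approach. Let $H$ be a small cancellation group whose relators have very sparse lengths. At suitable scales, the cone of $H$ is an $\bbr$-tree $T$. If $G$ is a central extension of $H$ by a group $M$, then the cone of $G$ is bi-Lipschitz equivalent to the product of $T$ with the cone of $M$. The geometry of $M$ is prescribed by choosing which of its elements the relators represent. In this way, they obtained a cone homeomorphic to $T\times S^1$.

There are two difficulties in passing from such examples to a space that satisfies (C) but not (B). The model for such a space is the topological cone over the Hawaiian earring, in which there are arbitrarily small loops that can only be contracted by moving them a definite distance. First, in a product as above, moving a loop along $T$ does not make it any easier to contract. Second, an asymptotic cone is homogeneous, so a copy of this behavior must occur at every point. Small loops from different copies can then be combined into infinite products, and these may be essential even when every factor is inessential. This already happens in a one-point union of two cones over the Hawaiian earring \cite{Griffiths}.

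We deal with the first difficulty by letting $H$ act non-trivially on $M$, through a height function $H\to\bbz$. An element of $M$ is a configuration of lamps that are placed at different heights and take values in circles of lengths $2^{-j}$. Lamps of the $j$-th size that lie within distance $w_j$ of the current height are measured by an $\ell^{\infty}$-norm, in which turning a lamp once around is an essential loop. All other lamps are measured only by an $\ell^1$-norm, in which every loop contracts. The two norms are arranged to have the same bounded sets. As a result, one connected abelian group $\mca$ acts transitively on every fiber over $T$. We deal with the second difficulty by using the addition in $\mca$ to collect all factors of an infinite product into one loop in one orbit. The widths $w_j$ are free parameters, and they determine the local topology.

\begin{theorem}\label{mainthm}
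Let $\mcw$ be a non-empty countable set of sequences $w=(w_j)_{j\geq 1}$ of positive real numbers. There exist a four-generator group $G$, a scaling sequence $d$, and ultrafilters $\omega_w$, $w\in\mcw$, such that the following hold for each cone $X_w=\con^{\omega_w}(G,d)$.
\begin{enumerate}
\item $G$ is $\eps$-coarsely loop divisible with respect to $(\omega_w,d)$ for every $\eps>0$.
\item If $w$ is bounded, then $X_w$ is simply connected. If $w$ is unbounded, then $X_w$ is not semilocally simply connected and $\pi_1(X_w)$ maps onto $\prod_{\bbn}\bbz/\bigoplus_{\bbn}\bbz$.
\item If $w_j\to 0$, then $X_w$ is locally simply connected. Otherwise, $X_w$ is not locally simply connected at any point.
\item If the sequence $(2^jw_j)$ is unbounded, then there is no $\eps>0$ for which $G$ is uniformly $\eps$-coarsely loop divisible with respect to $(\omega_w,d)$.
\end{enumerate}
\end{theorem}

\begin{example}
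Let $\mcw$ consist of the three sequences $w_j=1/j$, $w_j=1$, and $w_j=j$. The first gives a simply connected cone that satisfies (B) but not (A). The second gives a simply connected cone, which therefore satisfies (C), but which does not satisfy (B). The third gives a cone that satisfies (D) but not (C).
\end{example}

\begin{corollary}\label{maincor}
Questions 1, 2, and 3 of \cite{CK} have negative answers. There is a single finitely generated group whose cones show that none of the implications $(\mathrm{A})\Rightarrow(\mathrm{B})\Rightarrow(\mathrm{C})\Rightarrow(\mathrm{D})$ is reversible.
\end{corollary}

The failure of local simple connectivity in the second cone is quite concrete, as we show in Section \ref{sectionproof}.

\begin{theorem}\label{torusthm}
There is a finitely generated group with a simply connected asymptotic cone in which every point has an open neighborhood that retracts onto a copy of the infinite torus $(S^1)^{\bbn}$ containing that point.
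\end{theorem}

\section{Preliminaries and Notation}

We write $B(p,r)$ for the closed ball of radius $r$ about $p$. The concatenation of paths is $\alpha\cdot\beta$, the reverse of $\beta$ is $\beta^-$, and $\simeq$ denotes homotopy relative to endpoints. A space is \textit{locally simply connected at} $p$ if every neighborhood $U$ of $p$ contains a neighborhood of $p$ whose loops are null-homotopic in $U$. It is \textit{semilocally simply connected} if every point has a neighborhood whose loops are null-homotopic in the whole space.

\subsection{Asymptotic cones and loop division}

Let $G$ be a group with a fixed finite generating set and word length $|\cdot|_G$. Let $\omega$ be a non-principal ultrafilter on $\bbn$ and let $d_n\to\infty$. ``Almost all $n$'' always refers to $\omega$. The points of $\con^{\omega}(G,d)$ are represented by sequences $(p_n)$ in $G$ with $\lim_{\omega}|p_n|_G/d_n<\infty$. The metric is $\dist(p,q)=\lim_{\omega}|p_n^{-1}q_n|_G/d_n$, and sequences at distance $0$ are identified. The basepoint $o$ is represented by the identity.

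Let $\gamma$ be a rectifiable loop in a geodesic space, regarded as a map on the boundary of a disk. A \textit{partition} of $\gamma$ is a finite cell decomposition of the disk into closed disks, called \textit{pieces}, together with a map on the vertices that agrees with $\gamma$ on the boundary. We extend this map over the $1$-skeleton, using $\gamma$ on the boundary and geodesics on the interior edges. The \textit{mesh} is the greatest length of the boundary loop of a piece.

\begin{definition}[{\cite[Definition 2.1]{CK}}]\label{clddef}
Let $\vartheta(m)\in\bbn\cup\{\infty\}$ be the least number $K$ such that every loop in the Cayley graph of $G$ with length $L\in(m-1,m]$ has a partition with at most $K$ pieces and mesh less than $L/2$. The group $G$ is \textit{$\eps$-coarsely loop divisible} with respect to $(\omega,d)$ if, for every $\delta\in(0,\eps)$, there is a finite $K$ such that $\vartheta\leq K$ on $[\delta d_n,\eps d_n]$ for almost all $n$. It is \textit{uniformly} $\eps$-coarsely loop divisible if $K$ can be chosen independently of $\delta$.
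\end{definition}

We only use this definition through the following two facts, which transfer partitions between the Cayley graph and the cone. The first is \cite[Lemma 2.13]{CK}. For the second, see \cite[Proposition 2.6 and the proof of Lemma 2.8]{CK}.

\begin{lemma}\label{cklemma}
Let $X=\con^{\omega}(G,d)$.
\begin{enumerate}
\item If every rectifiable loop in $X$ has partitions of arbitrarily small mesh, then $G$ is $\eps$-coarsely loop divisible for every $\eps>0$.
\item If $G$ is uniformly $\eps$-coarsely loop divisible, then there is a $K$ such that every non-constant loop in $X$ of length $L<\eps$ has a partition with at most $K$ pieces and mesh at most $L/2$.
\end{enumerate}
\end{lemma}

\subsection{Small cancellation groups}

Let $F$ be a free group and let $\mcr$ be a set of cyclically reduced words satisfying $C'(1/12)$. Assume that no member of $\mcr$ is a proper power, or a cyclic permutation of another member or of its inverse. Let $R$ be the normal closure of $\mcr$ and let $H=F/R$.

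\begin{lemma}\label{sclemma}
With these assumptions, the following hold.
\begin{enumerate}
\item $R/[R,R]$ is a free $\bbz H$-module, and the classes of the members of $\mcr$ form a basis.
\item A word of length $L$ that lies in $R$ is equal in $F$ to a product $\prod_i g_ir_ig_i^{-1}$, where each $r_i$ is a cyclic permutation of a member of $\mcr^{\pm1}$, $|g_i|\leq L$, and $\sum_i|r_i|\leq 2L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the asphericity of such presentations \cite{Lyndon,CCH}. For (2), Greendlinger's lemma \cite[Theorem V.4.4]{LS} shows that a non-empty reduced word in $R$ has the form $g v g'$, where $r=vv'$ is a cyclic permutation of a member of $\mcr^{\pm1}$ and $|v|>3|r|/4$. Then $gvg'=(grg^{-1})(gv'^{-1}g')$, and the last factor is shorter than $gvg'$ by more than $|r|/2$. The statement follows by induction on $L$.
\end{proof}

\section{The groups $M$, $H$, and $G$}

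For the rest of the paper, we fix $\mcw$ and a function $n\mapsto w^{(n)}\in\mcw$ that takes each value infinitely often. Let $C_j=\bbr/2^{-j}\bbz$. For $c\in C_j$, let $|c|\leq 2^{-j-1}$ be the distance from $c$ to $0$.

\subsection{Configurations of lamps}

Set $N_n=4^n$ and choose an integer $P_n\geq n+\max_{j\leq n}w^{(n)}_j$. The following objects also depend on a positive integer $b_n$, which will be chosen in Section \ref{sectionrelators}. Set
\[\ell_n=24(b_n+1),\qquad d_n=N_n\ell_n,\]
\[\Lambda_n=\{(\theta,j)\mid \theta\in d_n^{-1}\bbz,\ -P_n\leq\theta<P_n,\ 1\leq j\leq n\}.\]
We call $(\theta,j)$ a \textit{lamp} in \textit{layer} $j$. Let $M_n$ be the finite abelian group of functions $\mu$ on $\Lambda_n$ such that $\mu(\theta,j)\in C_j$ is a multiple of $1/N_n$. Let $\tau$ be the automorphism $(\tau\mu)(\theta,j)=\mu(\theta-1/d_n,j)$, where the first coordinate is read modulo $2P_n$. Define
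\[\|\mu\|_1=\frac{1}{N_n}\sum_{\lambda\in\Lambda_n}|\mu(\lambda)|\qquad\text{and}\qquad\|\mu\|_{\infty}=\max_{\lambda\in\Lambda_n}|\mu(\lambda)|.\]
A \textit{step} is an element of $M_n$ with value $\pm1/N_n$ at one lamp and $0$ at all others.

\begin{definition}
A lamp $(\theta,j)\in\Lambda_n$ is \textit{active} if $|\theta|<w^{(n)}_j$. Let $U_n$ be the set of all $\mu\in M_n$ such that $\|\mu\|_1\leq 1/N_n$ and $|\mu(\lambda)|\leq 1/N_n$ for every active lamp $\lambda$.
\end{definition}

The set $U_n$ contains all steps and therefore generates $M_n$. Each of its elements is a sum of at most $N_n$ steps. Hence $|U_n|\leq(4nP_nd_n+1)^{N_n}$, which is a polynomial in $b_n$ when $n$ is fixed.

\subsection{Choosing the relators}\label{sectionrelators}

Choose $b_1<b_2<\cdots$ inductively, with $b_n$ so large that
\begin{equation}\label{growth}
24|U_n|\leq 2^{b_n},\qquad \ell_n\geq nd_{n-1}\ \ (n\geq 2),\qquad \ell_n\geq\sum_{k<n}|M_k|\ell_k.
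\end{equation}
Let $F$ be the free group on $t,x_0,x_1,x_2$. To each $\mu\in U_n$, assign a word
\[r_{n,\mu}=x_0v_1x_0v_2\cdots x_0v_{24}\]
of length $\ell_n$, where the $v_i$ are positive words of length $b_n$ in $x_1,x_2$. By \eqref{growth}, we can arrange that no word $v_i$ is used twice, either in one relator or in two. Let $\mcr$ be the set of all the words $r_{n,\mu}$.

A subword $x_0v_ix_0$ determines both the relator and the position in it. Thus a piece, in the sense of small cancellation theory, contains at most one letter $x_0^{\pm1}$. In $r_{n,\mu}$, it has length at most $2b_n+1<\ell_n/12$. It follows that Lemma \ref{sclemma} applies to $H=F/R$.

Let $\chi$ be the exponent sum of $t$. It is defined on $H$, since $t$ does not occur in the relators. Make $M=\bigoplus_nM_n$ a $\bbz H$-module by letting $g$ act as $\tau^{\chi(g)}$. By Lemma \ref{sclemma}(1), there is a surjective module homomorphism $R/[R,R]\to M$ that sends the class of $r_{n,\mu}$ to $\mu\in M_n$.

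\begin{definition}
Let $G$ be the quotient of $F$ by the kernel of the composition $R\to R/[R,R]\to M$.
\end{definition}

We obtain an extension $1\to M\to G\to H\to 1$ in which $g\mu g^{-1}=\tau^{\chi(g)}\mu$ and the word $r_{n,\mu}$ represents $\mu$. Word lengths in $G$ and $H$ are taken with respect to $t,x_0,x_1,x_2$.

\begin{lemma}\label{lengthlemma}
Fix $n$ and write $N=N_n$ and $w=w^{(n)}$.
\begin{enumerate}
\item Suppose that $\mu\in M_n$, $\|\mu\|_1\leq r$, and $|\mu(\lambda)|\leq r$ for all active lamps $\lambda$. Then $|\mu|_G\leq(r+1/N)d_n$.
\item Suppose that $\nu\in M$ has length $L=|\nu|_G<\ell_{n+1}/2$, and let $\mu$ be its component in $M_n$. Then $|\nu-\mu|_G\leq\ell_n$ and $\|\mu\|_1\leq 2L/d_n$. Moreover, $|\mu(\theta,j)|\leq 2L/d_n$ whenever $|\theta|<w_j-L/d_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\mu$ as a sum of steps, using $N|\mu(\lambda)|$ steps at the lamp $\lambda$, and list them so that the steps at each lamp are consecutive. There are at most $N^2r$ steps. Deal them cyclically into $q=\lfloor Nr\rfloor+1$ piles. Each pile receives at most $N$ steps in total and at most one step at each active lamp. Thus $\mu$ is a sum of $q$ elements of $U_n$, and $|\mu|_G\leq q\ell_n$.

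(2) Apply Lemma \ref{sclemma}(2) to a shortest word representing $\nu$. This writes $\nu$ as a sum of terms $\pm\tau^{k}\mu'$ with $|k|\leq L$ and $\mu'\in U_m$ for various $m$, where the corresponding lengths $\ell_m$ add up to at most $2L$. No term has $m>n$. Hence $\nu-\mu\in\bigoplus_{m<n}M_m$. An element of $M_m$ is a sum of at most $|M_m|$ elements of $U_m$, so \eqref{growth} gives $|\nu-\mu|_G\leq\ell_n$.

At most $2L/\ell_n$ terms have $m=n$. Each of them has $\|\cdot\|_1\leq1/N$ and has absolute value at most $1/N$ at all lamps with $|\theta|<w_j-L/d_n$. Since $N\ell_n=d_n$, the two estimates follow.
\end{proof}

\section{The spaces $T$ and $X$}

From now on, fix $w\in\mcw$ and a non-principal ultrafilter $\omega=\omega_w$ that contains $\{n\mid w^{(n)}=w\}$. Let
\[X=\con^{\omega}(G,d)\qquad\text{and}\qquad T=\con^{\omega}(H,d),\]
and let $\rho:X\to T$ be the $1$-Lipschitz map induced by $G\to H$. The \textit{height} $h(p)=\lim_{\omega}\chi(p_n)/d_n$ is a $1$-Lipschitz function on both spaces, and $h\circ\rho=h$. Multiplying representatives on the right by powers of $t$, we see that for $p\in X$ and $s\in\bbr$ there is a point at distance $|s|$ from $p$ with height $h(p)+s$. Note that $\ell_n/d_n\to0$ and $\ell_{n+1}/d_n\to\infty$.

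\subsection{The $\bbr$-tree $T$ and a section of $\rho$}

The next lemma is of a well-known type \cite{TV,OOS}. We include a short proof based on the line integrals that Wenger \cite{Wenger} uses to characterize trees.

\begin{lemma}
$T$ is an $\bbr$-tree.
\end{lemma}

\begin{proof}
Let $f,g:H\to\bbr$ be $1$-Lipschitz. For an edge path $\alpha$ in the Cayley graph of $H$, let $I(\alpha)$ be the sum of $\frac12(g(e_-)+g(e_+))(f(e_+)-f(e_-))$ over the edges $e$ of $\alpha$, where $e_-$ and $e_+$ are the initial and terminal vertices. This sum is additive and changes sign under reversal. If $\alpha$ is closed and has length $L$, then adding a constant to $g$ does not change $I(\alpha)$, so $|I(\alpha)|\leq L^2$. If also $L<\ell_{n+1}/2$, then Lemma \ref{sclemma}(2) improves this to $|I(\alpha)|\leq\sum_i|r_i|^2\leq 2L\ell_n$.

Now let $\alpha$ be a geodesic triangle of perimeter $L<\ell_{n+1}/2$. Suppose that a vertex $m$ on the side $[p,q]$ has distance $D$ from the union of the other two sides. For $f=\dist(p,\cdot)$ and $g=\max\{0,D-\dist(m,\cdot)\}$, we have $|I(\alpha)|=D^2$. Hence $D^2\leq 2L\ell_n$. Thus triangles of perimeter $O(d_n)$ are $o(d_n)$-slim, and the geodesic space $T$ is $0$-hyperbolic.
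\end{proof}

\begin{lemma}
There is an isometric embedding $\sigma:T\to X$ with $\rho\circ\sigma=id_T$ and $\sigma(o)=o$.
\end{lemma}

\begin{proof}
Given $p\in X$ and $y\in T$, we can lift shortest words from $H$ to $G$ and find $q\in\rho^{-1}(y)$ with $\dist(p,q)=\dist(\rho(p),y)$. Then $\rho$ maps any geodesic from $p$ to $q$ isometrically onto $[\rho(p),y]$.

By Zorn's lemma, there is a maximal $1$-Lipschitz section $\sigma$ with $\sigma(o)=o$ that is defined on a subtree $T'$. Since $X$ is complete, $T'$ is closed. If $y\notin T'$, let $y'$ be the point of $T'$ nearest to $y$, and lift $[y',y]$ starting at $\sigma(y')$. This extends $\sigma$ to a $1$-Lipschitz section over $T'\cup[y',y]$, which is a contradiction. Thus $T'=T$. Since $\rho$ is also $1$-Lipschitz, $\sigma$ is isometric.
\end{proof}

\subsection{The action of $\mca$ on $X$}

\begin{definition}
Let $\mca$ be the abelian group of sequences $a=(a_n)$ with $a_n\in M_n$ and $\lim_{\omega}\|a_n\|_1<\infty$, where sequences that agree for almost all $n$ are identified. Set
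\[\|a\|_1=\lim\nolimits_{\omega}\|a_n\|_1,\qquad\|a\|_{\infty}=\lim\nolimits_{\omega}\|a_n\|_{\infty},\qquad\|a\|=\max\{\|a\|_1,\|a\|_{\infty}\}.\]
We give $\mca$ the topology of the pseudometric $\|a-a'\|$.
\end{definition}

For $E\subseteq\bbr\times\bbn$, let $a|_E$ be obtained by replacing the values of each $a_n$ outside of $E$ with $0$. The map $a\mapsto a|_E$ is a homomorphism that does not increase any of the three norms. We say that $a$ is \textit{supported on} $E$ if $a|_E=a$, and that $a$ \textit{vanishes on} $E$ if $a|_E=0$. For real numbers $h$ and $\eta$, where $\eta$ may be negative, define the \textit{window}
\[V(h,\eta)=\{(\theta,j)\mid|\theta-h|<w_j+\eta\}.\]

\begin{lemma}\label{displacement}
The formula $ap=(a_np_n)$ defines an action of $\mca$ on $X$ by isometries, and the orbits are the fibers of $\rho$. If $a\in\mca$, $p\in X$, and $h=h(p)$, then the following hold.
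\begin{enumerate}
\item $\dist(p,ap)\leq\max\{\|a\|_1,\|a|_{V(h,\eta)}\|_{\infty}\}$ for every $\eta>0$. In particular, $\dist(p,ap)\leq\|a\|$.
\item If $\eps>0$ and $\dist(p,ap)\leq\eps$, then $\|a\|_1\leq2\eps$ and $\|a|_{V(h,-2\eps)}\|_{\infty}\leq2\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_n=\chi(p_n)/d_n$ and $\mu_n=p_n^{-1}a_np_n=\tau^{-\chi(p_n)}a_n$. The distance from $p_n$ to $a_np_n$ is $|\mu_n|_G$, and $\|\mu_n\|_1=\|a_n\|_1$. For almost all $n$, we have $|h_n|<n$. By the choice of $P_n$, it follows that $\mu_n(\theta,j)=a_n(\theta+h_n,j)$ at all active lamps, with no reduction modulo $2P_n$. Since $\lim_{\omega}h_n=h$, statements (1) and (2) follow from the corresponding parts of Lemma \ref{lengthlemma}. In particular, $ap$ is a point of $X$. Left multiplication by elements of $M$ preserves distances and images in $H$, so we have an isometric action with $\rho(ap)=\rho(p)$.

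Suppose that $\rho(p)=\rho(q)$. After moving $q_n$ a distance $o(d_n)$, we may write $q_n=p_n\nu_n$ with $\nu_n\in M$ and $|\nu_n|_G=O(d_n)$. Let $\mu_n$ be the component of $\nu_n$ in $M_n$. By Lemma \ref{lengthlemma}(2), the sequence $(p_n\mu_n)$ represents $q$ and $\lim_{\omega}\|\mu_n\|_1<\infty$. Hence $q=ap$ for $a_n=\tau^{\chi(p_n)}\mu_n$.
\end{proof}

It follows that the action $\mca\times X\to X$ is continuous, and that
\[\pi:T\times\mca\to X,\qquad\pi(y,a)=a\sigma(y)\]
is a continuous surjection.

\begin{corollary}\label{preimagecor}
If $\eps>0$ and $\dist(\pi(y,a),\pi(y',a'))\leq\eps$, then
\[\dist(y,y')\leq\eps,\qquad\|a'-a\|_1\leq4\eps,\qquad\|(a'-a)|_{V(h(y),-4\eps)}\|_{\infty}\leq4\eps.\]
\end{corollary}

\begin{proof}
The first inequality follows by applying $\rho$. It gives $\dist(\pi(y,a),\pi(y,a'))\leq2\eps$, so Lemma \ref{displacement}(2) applies to $a'-a$ and the point $\pi(y,a)$.
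\end{proof}

\begin{remark}\label{squareremark}
Let $c,c'$ be loops in $\mca$ based at $0$, and let $\gamma$ be a loop in $X$ based at $p$. We write $c\gamma$ for the loop $u\mapsto c(u)\gamma(u)$, and $cp$ for the loop $u\mapsto c(u)p$. The map $(u,v)\mapsto c(u)\gamma(v)$ on the unit square shows that $c\gamma\simeq(cp)\cdot\gamma$, by a homotopy within the image of this map. In particular, $(c+c')p\simeq(cp)\cdot(c'p)$.
\end{remark}

\subsection{Two ways to shrink a configuration}

We need two deformations of $\mca$. The first switches off the lamps one at a time, as in the usual contraction of the Hartman--Mycielski group of step functions \cite{HM}. It is continuous only with respect to $\|\cdot\|_1$. The second turns down all lamps together. It is continuous with respect to $\|\cdot\|$, but only on configurations with small values.

\begin{lemma}\label{shrinklemma}
There are functions $\kappa_s,\kappa'_s:\mca\to\mca$, for $s\geq0$, with the following properties. They do not increase the absolute value at any lamp, they are zero for $s=0$, and they fix $c$ when $s>2\|c\|$. Moreover,
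\begin{enumerate}
\item $\|\kappa_sc-\kappa_{s'}c'\|_1\leq2\|c-c'\|_1+|s-s'|$ for all $c,c'\in\mca$;
\item $\|\kappa'_sc-\kappa'_{s'}c'\|\leq2\|c-c'\|+|s-s'|$ if either $c=c'$, or there is a $J$ such that $c$ and $c'$ are supported on the layers $j\leq J$ and $\|c\|_{\infty},\|c'\|_{\infty}<2^{-J-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define both functions on each $M_n$, and write $N=N_n$. In each case, we use a finite sequence $0=\Phi_0,\Phi_1,\dots,\Phi_m=id$ of self-maps of $M_n$ and numbers $0=\alpha_0\leq\alpha_1\leq\cdots\leq\alpha_m$. Order the lamps in any way.
\begin{itemize}
\item For $\kappa$, let $\Phi_i$ be restriction to the first $i$ lamps, and let $\alpha_i=0$.
\item For $\kappa'$, assign a bound to each lamp. Start with all bounds equal to $0$. Raise them by $1/N$ one at a time, going cyclically through the lamps, until all equal $1$. Let $k_i(\lambda)$ be the bound at $\lambda$ after $i$ moves, and let $\alpha_i=\max_{\lambda}k_i(\lambda)$. To define $\Phi_ic$, represent $c(\lambda)$ by a real number of least absolute value (the positive one in case of a tie) and replace it by the nearest point of $[-k_i(\lambda),k_i(\lambda)]$.
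\end{itemize}
The numbers $e_i(c)=\|\Phi_ic\|_1+\alpha_i$ are non-decreasing in $i$, with increments at most $2/N$. The function with parameter $s$ sends $c$ to $\Phi_ic$, where $i$ is the largest index with $e_i(c)\leq s$. There is an index $i$ with $\Phi_ic=c$ and $e_i(c)\leq\|c\|_1+\|c\|_{\infty}$, so the properties that precede (1) are clear.

For $i\leq i'$, we have $\|\Phi_{i'}c-\Phi_ic\|_1=\|\Phi_{i'}c\|_1-\|\Phi_ic\|_1$. In the second case, we also have $\|\Phi_{i'}c-\Phi_ic\|_{\infty}\leq\alpha_{i'}-\alpha_i+1/N$. Furthermore,
\begin{equation}\label{lampwise}
|(\Phi_ic-\Phi_ic')(\lambda)|\leq|(c-c')(\lambda)|\quad\text{for all }\lambda.
\end{equation}
In the first case, this always holds. In the second case, it holds under the hypotheses of (2), because then the distance between the real representatives equals the distance in $C_j$.

Let $i$ and $i'$ be the indices selected for $(s,c)$ and $(s',c')$. If $i=i'$, then \eqref{lampwise} suffices. Otherwise, we may assume that $i<i'$. Then $e_i(c)>s-2/N$, and \eqref{lampwise} gives
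\[e_{i'}(c')-e_i(c')\leq s'-s+\|c-c'\|_1+2/N.\]
The left side bounds $\|\Phi_{i'}c'-\Phi_ic'\|_1$. In the second case, it also bounds $\|\Phi_{i'}c'-\Phi_ic'\|_{\infty}-1/N$. Combining these estimates with \eqref{lampwise} and taking the $\omega$-limit proves (1) and (2).
\end{proof}

\section{Deforming loops into an orbit of $\mca$}

The aim of this section is to show that every loop in $X$ is homotopic to a loop of the form $cp$, by a homotopy of controlled size.

\subsection{Loops that avoid a window}

\begin{lemma}\label{farlemma}
Let $p\in X$, $h=h(p)$, and $\delta,r>0$. Let $\mca'$ be the set of all $c\in\mca$ that vanish on $V(h,-\delta)$ and satisfy $\|c\|_1\leq r$.
\begin{enumerate}
\item If $c\in\mca'$, then $\dist(p,cp)\leq8\delta+r$.
\item If $c$ is a loop in $\mca'$ based at $0$, then $cp$ is null-homotopic in $B(p,8\delta+2r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide the complement of $V(h,-\delta)$ into the part $E^+$ where $\theta\geq h$ and the part $E^-$ where $\theta<h$. Write $c^{\pm}=c|_{E^{\pm}}$, so that $c=c^++c^-$. Choose points $p^{\pm}$ at distance $2\delta$ from $p$ with $h(p^{\pm})=h\mp2\delta$. The set $E^{\pm}$ is disjoint from $V(h(p^{\pm}),\delta)$. Therefore, Lemma \ref{displacement}(1) gives
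\begin{equation}\label{massonly}
\dist(ap^{\pm},a'p^{\pm})\leq\|a-a'\|_1\quad\text{whenever $a$ and $a'$ are supported on }E^{\pm}.
\end{equation}
Hence $\dist(p,c^{\pm}p)\leq4\delta+\|c^{\pm}\|_1$, which proves (1).

For (2), Remark \ref{squareremark} gives $cp\simeq(c^+p)\cdot(c^-p)$ in $B(p,8\delta+2r)$. Moving $p$ along a geodesic to $p^{\pm}$ gives a free homotopy from $c^{\pm}p$ to $c^{\pm}p^{\pm}$. The map $(s,u)\mapsto\kappa_s(c^{\pm}(u))p^{\pm}$ is continuous by \eqref{massonly} and Lemma \ref{shrinklemma}(1), and it contracts $c^{\pm}p^{\pm}$. Both homotopies stay in $B(p,4\delta+r)$.
\end{proof}

\subsection{Loops that lift to $T\times\mca$}

For $e=(y,a)\in T\times\mca$ and $\delta>0$, define
\[\bx(e,\delta)=\{(y',a+c)\mid\dist(y,y')\leq\delta,\ \|c\|_1\leq\delta,\ \|c|_{V(h(y),-\delta)}\|_{\infty}\leq\delta\}.\]

\begin{lemma}\label{boxlemma}
Let $e\in T\times\mca$, $p=\pi(e)$, and $\delta>0$.
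\begin{enumerate}
\item $\pi^{-1}(B(p,\delta/4))\subseteq\bx(e,\delta)\subseteq\pi^{-1}(B(p,11\delta))$.
\item $\bx(e,\delta)$ is path connected.
\item If $\beta$ is a loop in $\bx(e,\delta)$ based at $e$, then there is a loop $c$ in $\mca$, based at $0$ and with $\|c(u)\|\leq\delta$ for all $u$, such that $\pi\circ\beta\simeq cp$ in $B(p,11\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $e=(y,a)$ and $V=V(h(y),-\delta)$. The first inclusion in (1) is Corollary \ref{preimagecor}. Suppose that $\dist(y,y')\leq\delta$, that $\|c_0\|\leq\delta$, and that $c_1$ vanishes on $V$ and has $\|c_1\|_1\leq\delta$. By Lemmas \ref{displacement}(1) and \ref{farlemma}(1),
\begin{equation}\label{eleven}
\dist(p,\pi(y',a+c_0+c_1))\leq\delta+\delta+9\delta.
\end{equation}
Taking $c_0=c|_V$ and $c_1=c-c_0$ proves the second inclusion.

For (2), join $(y,a)$ to $(y',a)$ along $[y,y']$. Then follow $s\mapsto(y',a+\kappa'_sc)$, which is a path in $\bx(e,\delta)$ by Lemma \ref{shrinklemma}.

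For (3), write $\beta(u)=(y(u),a+c_0(u)+c_1(u))$, where $c_0(u)$ is supported on $V$ and $c_1(u)$ vanishes on $V$. By \eqref{eleven}, the map
\[(u_1,u_2,u_3)\mapsto\pi(y(u_1),a+c_0(u_2)+c_1(u_3))\]
sends the unit cube into $B(p,11\delta)$. In this ball, $\pi\circ\beta$ is therefore homotopic to the concatenation of $u\mapsto\pi(y(u),a)$, $c_0p$, and $c_1p$. The first of these loops contracts in $B(p,\delta)$ because $T$ is an $\bbr$-tree. The third contracts in $B(p,10\delta)$ by Lemma \ref{farlemma}(2). Take $c=c_0$.
\end{proof}

\subsection{Arbitrary loops}

We do not attempt to lift an arbitrary loop through $\pi$. Instead, we approximate it by liftable paths over all dyadic intervals at once. Each dyadic triangle produces a small loop in $\mca$, and we place these loops in the gaps of a Cantor set. Such dyadic arrangements are familiar from the study of wild fundamental groups; see, for instance, \cite{BF}.

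\begin{theorem}\label{orbittheorem}
Let $C=2400$ and $\eps>0$. If $\gamma$ is a loop in $X$ based at $p$ with $\diam(\gamma)\leq\eps$, then there is a loop $c$ in $\mca$, based at $0$ and with $\|c(u)\|\leq C\eps$ for all $u$, such that $\gamma\simeq cp$ in $B(p,C\eps)$.
\end{theorem}

\begin{proof}
Choose positive numbers $4\eps=\delta_0\geq\delta_1\geq\cdots$ tending to $0$ such that $\diam\gamma(Q)\leq\delta_k/4$ for every dyadic interval $Q\subseteq[0,1]$ of level $k$, that is, of length $2^{-k}$. For each dyadic rational $u\in[0,1]$, choose $e_u\in\pi^{-1}(\gamma(u))$, with $e_0=e_1$. If $Q=[u,v]$ has level $k$, then Lemma \ref{boxlemma} provides a path $\beta_Q$ in $\bx(e_u,\delta_k)$ from $e_u$ to $e_v$. We take $\beta_{[0,1]}$ to be constant.

Let $Q$ have level $k$, midpoint $m$, left half $Q_0$, and right half $Q_1$. The loop $\beta_{Q_1}\cdot\beta_Q^-\cdot\beta_{Q_0}$ is based at $e_m$, and $\pi$ maps it into $B(\gamma(m),12\delta_k)$. Hence it lies in $\bx(e_m,48\delta_k)$. By Lemma \ref{boxlemma}(3), there is a loop $c_Q$ in $\mca$, based at $0$ and with all values of norm at most $48\delta_k$, such that
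\[\pi\circ(\beta_{Q_1}\cdot\beta_Q^-\cdot\beta_{Q_0})\simeq c_Q\gamma(m)\quad\text{in }B(\gamma(m),528\delta_k).\]
By Remark \ref{squareremark}, the loop
\begin{equation}\label{quadrilateral}
(\pi\circ\beta_{Q_0})\cdot\big((-c_Q)\gamma(m)\big)\cdot(\pi\circ\beta_{Q_1})\cdot(\pi\circ\beta_Q)^-
\end{equation}
is null-homotopic in the same ball.

Let $g:[0,1]\to[0,1]$ be the Cantor function. Let $I_Q$ be the interval in the $k$-th stage of the middle-thirds construction that $g$ maps onto $Q$. Then $I_Q=I_{Q_0}\cup J_Q\cup I_{Q_1}$, where $J_Q=g^{-1}(m)$ is the closed middle third of $I_Q$. Define $c:[0,1]\to\mca$ to run through $c_Q$ on $J_Q$ and to be $0$ on the Cantor set. Since $\delta_k\to0$, this is a continuous loop, and $\|c(u)\|\leq48\delta_0$ for all $u$. Set $\gamma'=(-c)(\gamma\circ g)$. This loop agrees with $\gamma\circ g$ on the Cantor set and runs through $(-c_Q)\gamma(m)$ on $J_Q$.

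We claim that $\gamma'$ is null-homotopic in $B(p,529\delta_0)$. Let $D_Q$ be the closed half-disk in the upper half-plane with diameter $I_Q$. Let $R_Q$ be the closure of $D_Q\setminus(D_{Q_0}\cup D_{Q_1})$. This is a disk bounded by $J_Q$ and three semicircles. The half-disk $D_{[0,1]}$ is the union of the Cantor set and the disks $R_Q$. Define $\Gamma:D_{[0,1]}\to X$ by
\begin{itemize}
\item $\gamma'$ on $[0,1]$,
\item $\pi\circ\beta_Q$ on the semicircle of $D_Q$,
\item the null-homotopy of \eqref{quadrilateral} on $R_Q$.
\end{itemize}
If $Q$ has level $k$, then $\Gamma(D_Q)$ lies within $528\delta_k$ of $\gamma(Q)$. For each $k$, the domain of $\Gamma$ is the union of finitely many closed sets: the $R_Q$ of level less than $k$, on which $\Gamma$ is continuous, and the $D_Q$ of level $k$, whose images have diameter at most $1057\delta_k$. Since $\delta_k\to0$, it follows that $\Gamma$ is continuous. It is constant on the outer semicircle, which proves the claim.

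Finally, Remark \ref{squareremark} gives
\[\gamma\simeq\gamma\circ g=c\gamma'\simeq(cp)\cdot\gamma'\simeq cp.\]
All of these homotopies take place in $B(p,577\delta_0)\subseteq B(p,C\eps)$.
\end{proof}

\section{Main Results}

\subsection{Winding numbers}

Give the infinite torus $\bbt=\prod_{j\geq1}C_j$ the supremum metric. Since the diameters of the factors tend to $0$, this metric induces the product topology. Let $\Omega_j$ be the open set $\{p\in X\mid|h(p)|<w_j\}$.

\begin{lemma}\label{windinglemma}
There are a $1$-Lipschitz map $\iota:\bbt\to h^{-1}(0)\subseteq X$ with $\iota(0)=o$ and continuous maps $f_j:\Omega_j\to C_j$ such that $f_j(\iota(v))=v_j$ for all $v\in\bbt$. Moreover, $f_j$ is uniformly continuous on $\{p\mid|h(p)|\leq w_j/2\}$.
\end{lemma}

\begin{proof}
For $p=\pi(y,a)\in\Omega_j$, set $f_j(p)=\lim_{\omega}a_n(0,j)$. Suppose that $p'=\pi(y',a')$, $\dist(p,p')\leq\eps$, and $|h(p)|<w_j-4\eps$. Then $(0,j)\in V(h(p),-4\eps)$, so Corollary \ref{preimagecor} gives
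\[\big|\lim\nolimits_{\omega}a_n(0,j)-\lim\nolimits_{\omega}a'_n(0,j)\big|\leq4\eps.\]
Taking $p'=p$ and letting $\eps\to0$ shows that $f_j$ is well defined. The same estimate proves both continuity statements.

For $v\in\bbt$, let $a(v)_n\in M_n$ have as its value at $(0,j)$ a multiple of $1/N_n$ nearest to $v_j$, for each $j\leq n$, and let it vanish at all other lamps. Then $\|a(v)\|_1=0$ and $\|a(v)-a(v')\|_{\infty}\leq\dist(v,v')$. The map $\iota(v)=a(v)o$ has the required properties.
\end{proof}

Let $\zeta_j$ be the loop obtained by restricting $\iota$ to the $j$-th coordinate circle. It is based at $o$, it has length at most $2^{-j}$, and $f_j\circ\zeta_j$ has degree $1$. In particular, $\zeta_j$ is essential in $\Omega_j$.

\subsection{Proofs of Theorems \ref{mainthm} and \ref{torusthm}}\label{sectionproof}

For $c\in\mca$ and $J\in\bbn$, let $c_{\leq J}$ and $c_{>J}$ be the restrictions of $c$ to the layers $j\leq J$ and $j>J$, respectively.

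\begin{proof}[Proof of Theorem \ref{mainthm}]
We verify the four statements for $X=X_w$.

(1) Let $\gamma$ be a rectifiable loop based at $p$, and fix $J$. By Theorem \ref{orbittheorem} and Remark \ref{squareremark}, we have $\gamma\simeq(c_{\leq J}p)\cdot(c_{>J}p)$ for some loop $c$ in $\mca$. If $\delta=\max_{j\leq J}w_j$, then $V(h(p),-\delta)$ contains no lamp in the layers $j\leq J$. Hence $c_{\leq J}p$ is null-homotopic by Lemma \ref{farlemma}(2), and $\gamma\simeq c_{>J}p$.

The function $(s,u)\mapsto\kappa_s(c_{>J}(u))$ is continuous with respect to $\|\cdot\|_1$. Any two of its values differ by at most $2^{-J-2}$ with respect to $\|\cdot\|_{\infty}$, because they are supported on the layers $j>J$. Apply this function to $p$ and attach the result to the homotopy $\gamma\simeq c_{>J}p$. By Lemma \ref{displacement}(1), we obtain a function on the disk that extends $\gamma$ and such that every point has a neighborhood whose image has diameter at most $2^{-J-1}$. Restricting it to the vertices of a sufficiently fine triangulation gives a partition of $\gamma$ with mesh at most $3\cdot2^{-J-1}$. Since $J$ is arbitrary, Lemma \ref{cklemma}(1) applies.

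(2) Suppose that $w$ is bounded, and let $\delta=\sup_jw_j$. Then all of the windows $V(h,-\delta)$ are empty. By Lemma \ref{farlemma}(2), every loop of the form $cp$ is null-homotopic. Thus $X$ is simply connected by Theorem \ref{orbittheorem}.

Suppose that $w$ is unbounded, and choose $j_1<j_2<\cdots$ with $w_{j_i}\to\infty$. Every compact subset of $X$ lies in $\Omega_{j_i}$ for all sufficiently large $i$. Hence the degrees of the loops $f_{j_i}\circ\gamma$, for large $i$, define a homomorphism
\[\pi_1(X,o)\to\prod_{\bbn}\bbz\Big/\bigoplus_{\bbn}\bbz.\]
Any sequence of degrees is realized by a loop in $\iota(\bbt)$, so this homomorphism is surjective. Consider the loop in $\iota(\bbt)$ that is constant in the coordinates $j<J$ and goes once around all other coordinate circles. It has non-zero image under the homomorphism and has diameter at most $2^{-J}$. Thus $X$ is not semilocally simply connected.

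(3) Suppose that $w_j\to0$, and let $\eta>0$. Choose $J$ such that $w_j\leq\eta$ for all $j>J$. Then choose $\eps>0$ with $C\eps<\min\{\eta,2^{-J-2}\}$. Let $\gamma$ be a loop based at $p$ with $\diam(\gamma)\leq\eps$, and let $c$ be given by Theorem \ref{orbittheorem}. We have $\gamma\simeq(c_{\leq J}p)\cdot(c_{>J}p)$ in $B(p,2\eta)$. By Lemma \ref{shrinklemma}(2), the homotopy $(s,u)\mapsto\kappa'_s(c_{\leq J}(u))p$ contracts the first factor in $B(p,\eta)$. The loop $c_{>J}$ vanishes on $V(h(p),-\eta)$, so Lemma \ref{farlemma}(2) contracts the second factor in $B(p,10\eta)$. Thus $X$ is locally simply connected.

If $w_j\not\to0$, then there is an $r>0$ such that $B(o,r)\subseteq\Omega_j$ for infinitely many $j$. The corresponding loops $\zeta_j$ are arbitrarily small and are essential in $B(o,r)$. Hence $X$ is not locally simply connected at $o$. By homogeneity, the same is true at every point.

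(4) Suppose that $G$ is uniformly $\eps$-coarsely loop divisible, and let $K$ be as in Lemma \ref{cklemma}(2). Since $(2^jw_j)$ is unbounded, there is a $j$ with $2^{-j}<\eps$ and $K2^{-j}\leq w_j/2$. We inductively construct loops $\gamma_k$ such that
\begin{itemize}
\item $\gamma_k$ has length at most $2^{-j-k}$,
\item $\gamma_k$ lies in $B(o,K2^{-j})$ and meets $B(o,K2^{-j}(1-2^{-k}))$,
\item $f_j\circ\gamma_k$ has non-zero degree.
\end{itemize}
Start with $\gamma_0=\zeta_j$. Given $\gamma_k$, take a partition with at most $K$ pieces and mesh at most $2^{-j-k-1}$. The image of its $1$-skeleton is connected, contains $\gamma_k$, and has total length at most $K2^{-j-k-1}$. It therefore lies in $B(o,K2^{-j}(1-2^{-k-1}))\subseteq\Omega_j$. The degree of $f_j\circ\gamma_k$ is the sum of the degrees of $f_j$ on the boundary loops of the pieces. Let $\gamma_{k+1}$ be one of these loops on which the degree is non-zero.

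All of the loops $\gamma_k$ lie in $\{p\mid|h(p)|\leq w_j/2\}$, where $f_j$ is uniformly continuous, and their lengths tend to $0$. Thus $f_j\circ\gamma_k$ has degree $0$ for large $k$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torusthm}]
Take $w_j=1$ for all $j$. Then $X$ is simply connected by Theorem \ref{mainthm}(2), and all of the sets $\Omega_j$ are equal to one open neighborhood $\Omega$ of $o$. The map $f=(f_j):\Omega\to\bbt$ is continuous and satisfies $f\circ\iota=id_{\bbt}$. Hence $\iota$ is an embedding, and $\iota\circ f$ retracts $\Omega$ onto $\iota(\bbt)$. The statement for other points follows by homogeneity.
\end{proof}

The questions in \cite{CK} concern finitely generated groups, and our construction uses new relators at every scale $d_n$. We do not know what happens under the following stronger hypotheses.

\begin{problem}
Is every simply connected asymptotic cone of a finitely presented group locally simply connected? Is every contractible asymptotic cone of a finitely generated group locally simply connected?
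\end{problem}

\end{document}
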